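\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Well-posedness of coalescence-fragmentation processes]{Sharp conditions for the well-posedness of stochastic coalescence-fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many particles, in which masses $x$ and $y$ merge at rate $K(x,y)$ and a mass $x$ breaks into $\theta_1x,\theta_2x,\ldots$ at rate $F(x)\beta(d\theta)$. When $K$ has a H\"older-type regularity of index $\lambda\in(0,1]$, Cepeda built this process assuming moments of order $\lambda$ on $\beta$ and on the initial state. We determine when such moments are needed. Existence holds for every initial state of finite mass under Bertoin's condition $\int(1-\theta_1)\beta(d\theta)<\infty$ alone. If $K(0,0)>0$, so do pathwise uniqueness and the Feller property. If $K(0,0)=0$, they hold with moments of order $\lambda$, and this order is optimal: for every $p\in(\lambda,1]$, uniqueness in law may fail with moments of order $p$, even for a smooth homogeneous kernel comparable to $(x+y)^\lambda$.
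\end{abstract}
\maketitle

\section{Introduction}

In a mean-field coalescence-fragmentation process, a particle is described by its mass only. Two particles of masses $x$ and $y$ are replaced by one of mass $x+y$ at rate $K(x,y)$. A particle of mass $x$ is replaced by particles of masses $\theta_1x\ge\theta_2x\ge\ldots$ at rate $F(x)\beta(d\theta)$. With infinitely many particles or an infinite measure $\beta$, the total jump rate is in general infinite, and it is not clear that these rules determine a process. We refer to Aldous \cite{Aldous} for background.

For pure fragmentation, Bertoin \cite{Bertoin1,Bertoin2} showed that the right condition is
\begin{equation}\label{Bertoin}
\int(1-\theta_1)\,\beta(d\theta)<\infty .
\end{equation}
It also suffices for the exchangeable processes of Berestycki \cite{Berestycki}, whose rates do not depend on the masses. Infinite pure coalescents with mass-dependent rates were built by Evans and Pitman \cite{EP}, Fournier \cite{Fournier}, and Fournier and L\"ocherbach \cite{FL}.

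To our knowledge, the most general result combining the two mechanisms is that of Cepeda \cite[Theorem 3.3]{Cepeda}. He assumes that, for some $\lambda\in(0,1]$ and $\alpha\ge0$, and for positive masses in any bounded set,
\begin{equation}\label{Cep1}
\begin{aligned}
|K(x,y)-K(\tilde x,\tilde y)|&\le C\big(|x^\lambda-\tilde x^\lambda|+|y^\lambda-\tilde y^\lambda|\big),\\
|F(x)-F(\tilde x)|&\le C|x^\alpha-\tilde x^\alpha|,
\end{aligned}
\end{equation}
and that the initial masses $(m_k)$ and the measure $\beta$ satisfy
\begin{equation}\label{Cep2}
\sum_k m_k^\lambda<\infty,\qquad C_\beta^\lambda:=\int\Big[(1-\theta_1)^\lambda+\sum_{k\ge2}\theta_k^\lambda\Big]\beta(d\theta)<\infty .
\end{equation}
He proves that finite systems converge to a Feller process, which solves a Poisson-driven stochastic differential equation (SDE). He leaves pathwise uniqueness for this SDE open in general, and expresses the belief that his condition on $\beta$ is optimal when coalescence is present.

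The statement one would like is that finite total mass and \eqref{Bertoin} are enough. We show that this depends on the value of $K$ at the origin.
\begin{itemize}
\item It is always true as far as existence is concerned (Theorem \ref{ThEx}).
\item It is true in full if $K(0,0)>0$: uniqueness and the Feller property then need no moment of order $\lambda$ (Theorem \ref{ThUn}).
\item It is false in general if $K(0,0)=0$ and $\lambda<1$. In that case we prove well-posedness under \eqref{Cep2} with $(1-\theta_1)^\lambda$ replaced by $1-\theta_1$ (Theorem \ref{ThUn}). Neither of the two remaining exponents $\lambda$ can be increased (Theorem \ref{ThNon}).
\end{itemize}
Our regularity assumptions are also weaker than \eqref{Cep1}.

The Poisson coupling, the rearrangement inequalities and the finite approximations come from \cite{Fournier,FL,Cepeda}. There, a merger performed by both coupled systems is only shown not to increase their distance. We use a concave perturbation of the $\ell_1$ distance which such a merger strictly decreases. If $K(0,0)>0$, this gain pays for the mergers of small particles performed by only one system. Concave changes of distance are a classical tool for coupling diffusions; see Eberle \cite{Eberle}.

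In our counterexample, one bit of information travels in finite time from arbitrarily small masses to masses of order one. For Smoluchowski's deterministic equation, Norris \cite{Norris} gave an example of non-uniqueness caused by large masses and an unbounded kernel. Solutions concentrated near a geometric sequence of masses appear, for another purpose, in \cite{BNV}. Our optimality statement concerns the class of kernels. We do not decide whether a particular kernel such as $x^\lambda+y^\lambda$ gives uniqueness for all states of finite mass.

Section \ref{SecNot} contains the notation and Section \ref{SecRes} the results. The positive results are proved in Section \ref{SecSDE} and the counterexample is built in Section \ref{SecNon}. Elementary estimates are collected in Appendix \ref{App}.

\section{Notation and Definitions}\label{SecNot}

For $p\in(0,1]$, let $\ell_p$ be the set of non-increasing sequences $u=(u_k)_{k\ge1}$ of non-negative numbers with $\|u\|_p:=\sum_ku_k^p<\infty$. It is complete and separable for
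\[
\delta_p(u,\tilde u)=\sum_{k\ge1}|u_k^p-\tilde u_k^p|,
\]
and it embeds continuously in $\ell_{p'}$ for $p\le p'\le1$. We also set $d(u,\tilde u)=\sum_k2^{-k}|u_k-\tilde u_k|$. We write $\ell_{0+}$ for the sequences with finitely many non-zero terms, and $E_a=\{u\in\ell_1:\|u\|_1\le a\}$. Finally,
\[
\pi_nu=(u_1,\ldots,u_n,0,\ldots),\qquad S_n(u)=\sum_{k\le n}u_k,\qquad T_n(u)=\sum_{k>n}u_k,
\]
and $S_\infty(u)=\|u\|_1$.

Let $\Theta=\{\theta\in E_1:\theta_1<1\}$. For $i<j$, the state $c_{ij}u$ is obtained from $u$ by replacing $(u_i,u_j)$ with $(u_i+u_j,0)$ and reordering. For $\theta\in\Theta$, the state $f_{i\theta}u$ is obtained by replacing $u_i$ with $\theta_1u_i,\theta_2u_i,\ldots$ and reordering. The generator is
\[
\mathcal L\Phi(u)=\sum_{i<j}K(u_i,u_j)[\Phi(c_{ij}u)-\Phi(u)]+\sum_iF(u_i)\int_\Theta[\Phi(f_{i\theta}u)-\Phi(u)]\beta(d\theta).
\]
Events involving a zero mass do not change the state, so the values of the kernels at zero masses have no effect on the dynamics. The following hypothesis is in force throughout.

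\begin{hypothesis}\label{H0}
The Borel functions $K:[0,\infty)^2\to[0,\infty)$ and $F:[0,\infty)\to[0,\infty)$ are bounded on bounded sets, and are continuous on $(0,\infty)^2$ and $(0,\infty)$ respectively. The kernel $K$ is symmetric. The measure $\beta$ on $\Theta$ satisfies \eqref{Bertoin}.
\end{hypothesis}

When $a$ is fixed, we write $\overline F=\sup_{[0,a]}F$. We set
\[
B_p=\int_\Theta\Big[1-\theta_1+\sum_{k\ge2}\theta_k^p\Big]\beta(d\theta).
\]
Since $\sum_{k\ge2}\theta_k\le1-\theta_1$, the condition $B_1<\infty$ is just \eqref{Bertoin}. For uniqueness we need some regularity.

\begin{hypothesis}\label{H1}
There is $\lambda\in(0,1]$ such that, for every $a>0$, there is $\kappa_a$ with
\begin{align}
x\,|K(x,y)-K(\tilde x,y)|&\le\kappa_a(x-\tilde x)(x+y)^\lambda,\label{HK}\\
x\,|F(x)-F(\tilde x)|&\le\kappa_a(x-\tilde x)\label{HF}
\end{align}
for all $0\le\tilde x\le x\le a$ and $0\le y\le a$. We then set
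\[
\lambda_*=1\ \text{ if }K(0,0)>0,\qquad \lambda_*=\lambda\ \text{ if }K(0,0)=0.
\]
\end{hypothesis}

\begin{remark}\label{RemHyp}
By \eqref{HK}, $K$ is continuous at $(0,0)$. Kernels satisfying \eqref{Cep1}, extended to zero masses by continuity, satisfy Hypothesis \ref{H1}, because $x(x^s-\tilde x^s)\le(1\vee s)x^s(x-\tilde x)$ for $s>0$. The converse is false. For example, $x^sy^{s'}+x^{s'}y^s$ with $s,s'>0$ and $s+s'\le1$ satisfies \eqref{HK} with $\lambda=s+s'$, whereas \eqref{Cep1} requires $\lambda\le s\wedge s'$.

Also $B_\lambda\le C_\beta^\lambda$. We have $B_\lambda<\infty=C_\beta^\lambda$ if, for instance, $\lambda<1$, $\theta_2=0$ and $1-\theta_1$ has density $s^{-1-\lambda}$ on $(0,1)$.
\end{remark}

\section{Results}\label{SecRes}

We begin with the finite processes of \cite{Cepeda}. For $m\in\ell_{0+}$ and $n\ge1$, let $M^n(m,\cdot)$ be the Markov chain started at $m$ in which dislocations with $\theta_1>1-1/n$ are suppressed, and $\theta$ is replaced by $\pi_n\theta$ in the others. Its total mass does not increase and its number of particles is dominated by a linear birth process, so it does not explode.

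By a \emph{solution} we mean a c\`adl\`ag $\ell_1$-valued process whose coordinates and total mass obey the Poisson-driven SDE associated with $\mathcal L$; see Definition \ref{DefSol}. The equation for the total mass is not imposed in \cite{Cepeda}. Without it, uniqueness fails already for $K\equiv1$; see Remark \ref{Dust}.

\begin{theorem}[Existence]\label{ThEx}
Let $p\in(0,1]$, $B_p<\infty$ and $m\in\ell_p$.
\begin{enumerate}[i)]
\item If $m^n\in\ell_{0+}$ and $\delta_p(m^n,m)\to0$, then $(M^n(m^n,\cdot))_{n\ge1}$ is tight in $\D([0,\infty),\ell_p)$, and every limit point is the law of a solution started at $m$.
\item For every solution $M$ started at $m$ and every $d$-Lipschitz $\Phi:\ell_1\to\mathbb R$, the process $\Phi(M(t))-\int_0^t\mathcal L\Phi(M(s))ds$ is a martingale.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}[Well-posedness]\label{ThUn}
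Assume Hypothesis \ref{H1}. Let $0<p\le\lambda_*$ and $B_p<\infty$.
\begin{enumerate}[i)]
\item For every $m\in\ell_p$ and every driving Poisson measure, there is a pathwise unique solution $M(m,\cdot)$ in $\D([0,\infty),\ell_p)$ started at $m$.
\item If $m^n\in\ell_{0+}$ and $\delta_p(m^n,m)\to0$, then $M^n(m^n,\cdot)$, driven by the same Poisson measure, converges to $M(m,\cdot)$ in probability in $\D([0,\infty),\ell_p)$.
\item The process is strong Markov. It is Feller: for each $t$, the law of $M(m,t)$ on $\ell_p$ depends continuously on $m\in\ell_p$.
\item If $\lambda_*=1$, then for $m,\tilde m\in E_a\cap\ell_p$,
\[
\E\,\delta_1\big(M(m,t),M(\tilde m,t)\big)\le2e^{Ct}\delta_1(m,\tilde m),
\]
where $C$ depends only on $K,F,\lambda,B_1$ and $a$.
\end{enumerate}
In particular, if $K(0,0)>0$, all of this holds on $\ell_1$ with no condition on $\beta$ other than \eqref{Bertoin}.
\end{theorem}

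By Remark \ref{RemHyp}, the case $p=\lambda$ of these two theorems contains \cite[Theorem 3.3]{Cepeda}. As an example with $p>\lambda$, take $K=1+x^{1/3}+y^{1/3}$ and the binary conservative measure under which $\theta_1$ has density $s^{-3/2}(1-s)^{-3/2}$ on $[1/2,1)$, as in the Brownian fragmentation. Theorem \ref{ThUn} applies on $\ell_1$, although $C_\beta^\lambda=\infty$ for every $\lambda\le1/2$.

The restriction $p\le\lambda_*$ is optimal, both for the initial state and for $\beta$.

\begin{theorem}[Non-uniqueness]\label{ThNon}
Let $0\le\lambda<p\le1$. There is a symmetric kernel $K$, smooth and homogeneous of degree $\lambda$ on $(0,\infty)^2$, with
\[
c(x+y)^\lambda\le K(x,y)\le C(x+y)^\lambda\qquad(x,y>0)
\]
for some $c,C>0$, which satisfies \eqref{Cep1} if $\lambda>0$ and has the following properties.
\begin{enumerate}[i)]
\item For $F\equiv0$, there is $m\in\ell_p$ from which start two solutions in $\D([0,\infty),\ell_p)$ with different laws. Moreover, there are $m^n\in\ell_{0+}$ with $\delta_p(m^n,m)\to0$ such that $M^n(m^n,\cdot)$ does not converge in law.
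\item There are a Lipschitz function $F$ and a finite measure $\beta$, carried by $\{\sum_k\theta_k=1\}$ and with $C_\beta^p<\infty$, for which two solutions in $\D([0,\infty),\ell_p)$ with different laws start from the same single particle.
\end{enumerate}
\end{theorem}

The case $\lambda=0$ shows that smoothness on $(0,\infty)^2$ and bounds $0<c\le K\le C$ do not suffice for uniqueness. Finally, the condition $B_p<\infty$ in Theorems \ref{ThEx} and \ref{ThUn} cannot be weakened at all. This only involves pure fragmentation and is essentially classical.

\begin{proposition}\label{PropNec}
Let $K\equiv0$, $F\equiv1$, $p\in(0,1)$ and $B_p=\infty$. There is $m\in\ell_p$ whose unique solution in $\ell_1$ satisfies $M(m,1)\notin\ell_p$ a.s.
\end{proposition}

\section{A Poisson-driven S.D.E.}\label{SecSDE}

Let $\Xi$ be the disjoint union of
\[
\Xi_c=\{(i,j)\in\mathbb N^2:i<j\}\times(0,\infty)\quad\text{and}\quad\Xi_f=\mathbb N\times\Theta\times(0,\infty).
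\]
Let $\nu$ be the measure on $\Xi$ which is the counting measure in the indices, $\beta$ in $\theta$, and the Lebesgue measure in the last variable $z$. Define
\[
J(u,\xi)=\begin{cases}c_{ij}u&\text{if }\xi=(i,j,z)\text{ and }z\le K(u_i,u_j),\\ f_{i\theta}u&\text{if }\xi=(i,\theta,z)\text{ and }z\le F(u_i),\\ u&\text{otherwise.}\end{cases}
\]
For functions of one or two states, put
\[
\nabla\Phi(u,\xi)=\Phi(J(u,\xi))-\Phi(u),\qquad\nabla\Psi(u,\tilde u,\xi)=\Psi(J(u,\xi),J(\tilde u,\xi))-\Psi(u,\tilde u).
\]
Thus $\mathcal L\Phi=\int\nabla\Phi\,d\nu$. By \eqref{A2},
\begin{equation}\label{fragvar}
\int_{\Xi_f}\delta_1(J(u,\xi),u)\,\nu(d\xi)\le2a\overline FB_1\qquad(u\in E_a).
\end{equation}

\begin{definition}\label{DefSol}
Let $\cP$ be a Poisson measure on $[0,\infty)\times\Xi$ with intensity $ds\,\nu(d\xi)$, relative to a filtration $(\mathcal H_t)$. An adapted process $M$ with paths in $\D([0,\infty),\ell_1)$ is a solution started at $m$ if a.s., for all $t\ge0$,
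\begin{equation}\label{SDE}
\Phi(M(t))=\Phi(m)+\int_0^t\!\!\int_\Xi\nabla\Phi(M(s-),\xi)\,\cP(ds,d\xi)
\end{equation}
for $\Phi=S_n$, $1\le n\le\infty$.
\end{definition}

The integral makes sense: its $\Xi_f$ part converges absolutely by \eqref{fragvar}, and $\nabla S_n\ge0$ on $\Xi_c$ by \eqref{A3}. The equations with $n<\infty$ are the coordinatewise SDE of \cite{Cepeda}. The equation with $n=\infty$ says that the total mass changes only through the mass lost in dislocations.

\begin{lemma}\label{Ito}
A solution started at $m\in E_a$ stays in $E_a$, and for $1\le n\le\infty$,
\begin{equation}\label{var}
\E\int_0^t\!\!\int_\Xi|\nabla S_n(M(s),\xi)|\,\nu(d\xi)ds\le a+4a\overline FB_1t .
\end{equation}
Formula \eqref{SDE} holds for every Lipschitz function of finitely many of the $S_n$, $1\le n\le\infty$. The same is true for functions of two solutions driven by the same $\cP$.
\end{lemma}

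\begin{proof}
The first claim holds because $\nabla S_\infty\le0$. By \eqref{SDE}, the $\Xi_c$ part of the integral of $\nabla S_n$ is at most $a$ plus the absolute value of the $\Xi_f$ part. With \eqref{fragvar}, this gives \eqref{var}. Finally, a Lipschitz function of a finite-dimensional pure jump path of finite variation has a purely atomic variation measure, so its increments are the sums of its jumps.
\end{proof}

\subsection{The finite processes}
We build $M^n(m,\cdot)$ from $\cP$ by letting it jump from $u$ to $J^n(u,\xi)$ at each atom. Here $J^n$ is $J$ with the dislocations truncated as in Section \ref{SecRes}. By \eqref{A1} and \eqref{A2}, for $u\in E_a$,
\begin{equation}\label{trunc}
\int_\Xi\delta_1(J^n(u,\xi),J(u,\xi))\nu(d\xi)\le a\overline F\int_\Theta\Big[\sum_{k>n}\theta_k+2(1-\theta_1)\mathbf 1_{\{\theta_1>1-\frac1n\}}\Big]\beta(d\theta),
\end{equation}
and the right side tends to $0$.

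In this subsection and the next, $p$, $m$ and $m^n$ are as in Theorem \ref{ThEx} i). We write $M^n=M^n(m^n,\cdot)$ and fix $a>\sup_n\|m^n\|_1$. Let $\mathcal A$ be the set of $\delta_1$-Lipschitz functions $\Phi$ on $E_a$ such that $|\Phi(c_{ij}u)-\Phi(u)|\le C_\Phi u_iu_j$ for all $u$ and $i<j$. Its properties are listed in Lemma \ref{LemA}.

\begin{lemma}\label{Tight}
The sequence $(M^n)$ is tight in $\D([0,\infty),\ell_p)$.
\end{lemma}

\begin{proof}
For $\eps\in(0,\infty]$, let
\[
V_\eps(u)=\sum_k(u_k\wedge\eps)^p,\qquad v_\eps(t)=\sup_n\E\sup_{s\le t}V_\eps(M^n(s)).
\]
By subadditivity, a coalescence does not increase $V_\eps$. A dislocation of $u_i$ increases it by at most $\sum_{k\ge2}(\theta_ku_i\wedge\eps)^p$. For $\eps=\infty$, Gronwall's lemma applied to each $M^n$ gives $v_\infty(t)\le v_\infty(0)e^{\overline FB_pt}<\infty$.

Put $g(s)=\int\sum_{k\ge2}(\theta_k\wedge s)^p\beta(d\theta)$, so that $g\le B_p$ and $g(0+)=0$. Separating the masses $u_i\le\sqrt\eps$ from the others,
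\[
\sum_{i:u_i>0}u_i^p\,g(\eps/u_i)\le B_pV_{\sqrt\eps}(u)+g(\sqrt\eps)\|u\|_p .
\]
Hence
\[
v_\eps(t)\le v_\eps(0)+\overline F\int_0^t\big[B_pv_{\sqrt\eps}(s)+g(\sqrt\eps)v_\infty(s)\big]ds .
\]
As $(m^n)$ converges in $\ell_p$, we have $v_\eps(0)\to0$ when $\eps\downarrow0$. The monotone limit $v_{0+}$ therefore satisfies $v_{0+}(t)\le\overline FB_p\int_0^tv_{0+}$, and so it vanishes.

Fix $t$. By Markov's inequality, we can choose $R$ and $\eps_l\downarrow0$ so that, with probability arbitrarily close to $1$ uniformly in $n$, the process $M^n$ stays up to time $t$ in
\[
\{u\in E_a:\ \|u\|_p\le R,\ V_{\eps_l}(u)\le1/l\text{ for all }l\}.
\]
This set is relatively compact in $\ell_p$, because $u_k\le a/k$ gives $\sum_{k>a/\eps}u_k^p\le V_\eps(u)$.

Given this compact containment, it suffices by \cite[Theorem 3.9.1]{EK} to prove the tightness of $\Phi(M^n)$ for $\Phi$ in a set of bounded continuous functions which is dense for uniform convergence on compact sets. The algebra $\mathcal A$ is such a set, by the Stone--Weierstrass theorem. For $\Phi\in\mathcal A$ and any bounded stopping time $\tau$, we have $\E|\Phi(M^n(\tau+h))-\Phi(M^n(\tau))|\le Ch$ by \eqref{A2} and the definition of $\mathcal A$. Aldous' criterion \cite{AldousT} concludes the proof.
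\end{proof}

\subsection{Existence for the SDE}
We view $\cP$ as a random element of a Polish space, through its restrictions to countably many sets of finite intensity.

\begin{proposition}\label{Closure}
If $n_l,n'_l\to\infty$ and $(M^{n_l},M^{n'_l},\cP)$ converges in law to $(M,\tilde M,\cP)$, then $M$ and $\tilde M$ are solutions started at $m$, driven by $\cP$, in the augmented filtration generated by the triple.
\end{proposition}

\begin{proof}
The law of $\cP$ is fixed. By Lusin's theorem, the joint convergence persists when $\cP$ is replaced by finitely many measurable functions of $\cP$. So the independence of the future of $\cP$ from the past of the triple passes to the limit, at all times which are not fixed discontinuities of $M$ or $\tilde M$. By right continuity it holds at all times, and $\cP$ is Poisson relative to the stated filtration.

Let $\Phi\in\mathcal A$, and let $t$ not be a fixed discontinuity of $M$. By \eqref{trunc}, $M^n$ satisfies \eqref{SDE} up to an error which tends to $0$ in $L^1$. Fix $\eps>0$, and a compact subset of $E_a$ in which each $M^n$, and $M$, stays up to time $t$ with probability at least $1-\eps$. By Lemma \ref{LemA} and a partition of unity, there is a finite sum
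\[
G(u,\xi)=\sum_k\psi_k(u)g_k(\xi),\qquad\psi_k\text{ bounded and continuous},\quad g_k\in L^1(\nu),
\]
which is within $\eps$ of $\nabla\Phi(u,\cdot)$ in $L^1(\nu)$ on that compact set, and whose norm is everywhere at most $\sup_u\|\nabla\Phi(u,\cdot)\|_{L^1(\nu)}$.

Take a subdivision of $[0,t]$ avoiding the fixed discontinuities of $M$, and let $[s]$ be its last point strictly before $s$. Replace the integrand $\nabla\Phi(M^n(s-),\xi)$ by $G(M^n([s]),\xi)$. By the compensation formula, the integral changes in $L^1$ by at most
\[
C\eps+\E\int_0^t\|G(M^n(s),\cdot)-G(M^n([s]),\cdot)\|_{L^1(\nu)}\,ds,
\]
where $C$ does not depend on $\eps$. The same bound holds for $M$. Along $(n_l)$ the last expectation converges to its analogue for $M$, which is less than $\eps$ if the subdivision is fine. The new integral is a continuous function of finitely many values of $M^n$ and of finitely many integrals of the $g_k$ against $\cP$. We may thus pass to the limit. The difference $R$ between the two sides of \eqref{SDE} for $M$ then satisfies $\E[|R|\wedge1]\le C'\eps$, so $R=0$ a.s. By right continuity, \eqref{SDE} holds for all $t$.

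This covers $S_\infty$ and, for $n<\infty$, the functions
\[
S_n^\eps(u)=\sum_{k\le n}(u_k\vee\eps)=\max_{0\le k\le n}\big[S_k(u)+(n-k)\eps\big].
\]
On $\Xi_f$ we have $|\nabla S_n^\eps|\le\delta_1(J(u,\xi),u)$, and on $\Xi_c$ we have $0\le\nabla S_n^\eps\le\sum_{k\le n}\nabla S_k$. Let $\eps\to0$ in \eqref{SDE} for $S_n^\eps$. Fatou's lemma shows that the $\Xi_c$ part of the integral of $\nabla S_n$ is finite for every $n$. Dominated convergence then gives \eqref{SDE} for $S_n$. The proof for $\tilde M$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThEx}]
Point i) follows from Lemma \ref{Tight} and Proposition \ref{Closure}. For ii), apply Lemma \ref{Ito} to $\Phi\circ\pi_n$. We have $|\nabla(\Phi\circ\pi_n)|\le C\sum_k2^{-k}|\nabla S_k|$, which is integrable for $P\otimes ds\otimes\nu$ on bounded time intervals by \eqref{var}. Letting $n\to\infty$ gives \eqref{SDE} for $\Phi$ with an integrable integrand, and it remains to compensate $\cP$.
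\end{proof}

\begin{remark}\label{Dust}
The equation for $S_\infty$ cannot be dropped, because mass could then be created from dust, as suspected in \cite{Cepeda}. Take $K\equiv1$, $F\equiv0$ and $m=0$, and add to $M^n$ a particle of mass $1/n$ at each time $k/n\le1$. Kingman's coalescent comes down from infinity \cite{Kingman}. Hence, for $h>0$ and $l\in\mathbb N$, the mass present at time $lh$ is held at time $(l+1)h$ by a number of particles which is tight in $n$. So on any bounded time interval, $T_N(M^n)\le2h+1/n$ with high probability, for some $N$ independent of $n$. This gives compact containment in $\ell_1$, and tightness follows as above. The additions do not affect $S_k^\eps$ once $1/n<\eps$. By the proof of Proposition \ref{Closure}, any limit satisfies \eqref{SDE} for all $S_k$ with $k<\infty$. Its total mass is $t\wedge1$, so it is not the zero solution.
\end{remark}

\subsection{A Gronwall type inequality}
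We now assume Hypothesis \ref{H1}, fix $a>0$ and write $\kappa=\kappa_a$.

\begin{proposition}\label{Gronwall}
Let $M,\tilde M$ be solutions in $\D([0,\infty),\ell_{\lambda_*})$ started at $m,\tilde m\in E_a$, with the same filtration and the same $\cP$. Let $\tau_R=\inf\{t:\|M(t)\|_{\lambda_*}+\|\tilde M(t)\|_{\lambda_*}>R\}$. Then
\[
\E\,\delta_1\big(M(t\wedge\tau_R),\tilde M(t\wedge\tau_R)\big)\le2e^{C(1+R)t}\,\delta_1(m,\tilde m),
\]
where $C$ depends only on $K,F,\lambda,B_1$ and $a$.
\end{proposition}

If $K(0,0)>0$, choose $\sigma>0$ so small that
\begin{equation}\label{sigma}
\frac{\lambda}{8\sigma^\lambda}\,\inf_{[0,\sigma]^2}K\ge4\kappa .
\end{equation}
If $K(0,0)=0$, take $\sigma=1$. Define
\[
w(s)=1-\tfrac12\big(1\wedge\tfrac s\sigma\big)^\lambda,\qquad W(x)=\int_0^xw(s)ds,\qquad D(u,\tilde u)=\sum_k|W(u_k)-W(\tilde u_k)|.
\]
Then $D$ is a distance on $\ell_1$ and $\delta_1/2\le D\le\delta_1$.

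\begin{lemma}\label{Key}
There is $C$ as in Proposition \ref{Gronwall} such that
\begin{align}
\int_{\Xi_c}\nabla D(u,\tilde u,\xi)\nu(d\xi)&\le C\big(\|u\|_{\lambda_*}+\|\tilde u\|_{\lambda_*}\big)\delta_1(u,\tilde u)&&(u,\tilde u\in E_a\cap\ell_{0+}),\label{Keyc}\\
\int_{\Xi_f}\nabla D(u,\tilde u,\xi)\nu(d\xi)&\le C\,\delta_1(u,\tilde u)&&(u,\tilde u\in E_a).\label{Keyf}
\end{align}
\end{lemma}

\begin{proof}
Put $h_k=|u_k-\tilde u_k|$ and $v_k=u_k\vee\tilde u_k$.

\smallskip\noindent\textbf{Coalescence.} Fix $i<j$ with $v_j>0$, since the other pairs contribute nothing. Note that $v_j\le v_i$, and set
\[
Q_{ij}=v_i^{\lambda-1}(h_iv_j+h_jv_i).
\]
By \eqref{HK} and symmetry, the rate at which exactly one system merges this pair is
\[
|K(u_i,u_j)-K(\tilde u_i,\tilde u_j)|\le2\kappa v_i^\lambda\Big(\frac{h_i}{v_i}+\frac{h_j}{v_j}\Big).
\]
Such a jump increases $D$ by at most $2v_j$, by \eqref{A2}. These jumps contribute at most $4\kappa Q_{ij}$.

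Suppose now that both systems merge the pair. Let $(x_s,y_s)$, $s\in[0,1]$, be the affine path from $(u_i,u_j)$ to $(\tilde u_i,\tilde u_j)$. By \eqref{A1}, $D$ decreases by at least
\begin{align*}
\Gamma_{ij}&=|W(u_i)-W(\tilde u_i)|+|W(u_j)-W(\tilde u_j)|-|W(u_i+u_j)-W(\tilde u_i+\tilde u_j)|\\
&\ge\int_0^1\Big(h_i\,[w(x_s)-w(x_s+y_s)]+h_j\,[w(y_s)-w(x_s+y_s)]\Big)ds\ \ge\ 0 .
\end{align*}
Since $Q_{ij}\le h_iv_j^\lambda+h_jv_i^\lambda$, summing over the pairs proves \eqref{Keyc} when $K(0,0)=0$.

Let $K(0,0)>0$. If $2v_i\le\sigma$, then $-w'\ge\frac\lambda4\sigma^{-\lambda}v_i^{\lambda-1}$ on $(0,2v_i)$. Moreover $\int_0^1x_sds\ge v_i/2$ and $\int_0^1y_sds\ge v_j/2$. Hence
\[
\Gamma_{ij}\ge\frac{\lambda}{8\sigma^\lambda}\,Q_{ij}.
\]
Both systems merge at rate at least $\inf_{[0,\sigma]^2}K$. By \eqref{sigma}, the total contribution of such a pair is non-positive. If $2v_i>\sigma$, then $Q_{ij}\le(\sigma/2)^{\lambda-1}(h_iv_j+h_jv_i)$. Summing over these pairs gives \eqref{Keyc} with $\lambda_*=1$.

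\smallskip\noindent\textbf{Fragmentation.} By \eqref{A2} and \eqref{HF}, dislocations of the $i$-th particle in only one system contribute at most $2B_1v_i|F(u_i)-F(\tilde u_i)|\le2\kappa B_1h_i$. If both systems dislocate it according to $\theta$, then by \eqref{A1}, $D$ increases by at most
\[
\int_{u_i\wedge\tilde u_i}^{v_i}\Big[\sum_k\theta_kw(\theta_ks)-w(s)\Big]ds\le2(1-\theta_1)h_i .
\]
Here we used $w(\theta_1s)-w(s)\le\frac12(1-\theta_1^\lambda)\le1-\theta_1$ and $\sum_{k\ge2}\theta_k\le1-\theta_1$. This proves \eqref{Keyf} with $C=2B_1(\kappa+\overline F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Gronwall}]
We do not know that the paths have finite variation in $\ell_1$, so we do not apply \eqref{SDE} to $D$ itself. We use
\[
\Psi_n(u,\tilde u)=D(\pi_nu,\pi_n\tilde u)+T_n(u)+T_n(\tilde u),
\]
to which Lemma \ref{Ito} applies. This function is $1$-Lipschitz for $\delta_1$ in each variable, and it converges pointwise to $D$.

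Let $\xi=(i,j,z)\in\Xi_c$. If $j\le n$, the rate of the pair $(i,j)$ is the same in $u$ and in $\pi_nu$. If $j>n$, then $c_{ij}\pi_nu=\pi_nu$. In both cases \eqref{A3} gives
\[
\delta_1\big(\pi_nJ(u,\xi),J(\pi_nu,\xi)\big)=-\nabla T_n(u,\xi).
\]
The truncation error is thus compensated by the decrease of the tail mass. By the triangle inequality and $D\le\delta_1$,
\[
\nabla\Psi_n(u,\tilde u,\xi)\le\nabla D(\pi_nu,\pi_n\tilde u,\xi)\qquad(\xi\in\Xi_c).
\]
Write $X=(M,\tilde M)$. Lemma \ref{Ito} and \eqref{Keyc} yield
\[
\E\,\Psi_n(X(t\wedge\tau_R))\le\Psi_n(m,\tilde m)+\E\int_0^{t\wedge\tau_R}\!\Big[CR\,\delta_1(X(s))+\int_{\Xi_f}\!\nabla\Psi_n(X(s),\xi)\nu(d\xi)\Big]ds .
\]
Let $n\to\infty$, using dominated convergence and \eqref{fragvar}. By \eqref{Keyf} and $\delta_1\le2D$,
\[
\E\,D(X(t\wedge\tau_R))\le D(m,\tilde m)+2C(1+R)\int_0^t\E\,D(X(s\wedge\tau_R))\,ds .
\]
Since $D(X)\le2a$, Gronwall's lemma applies.
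\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThUn}]
As $p\le\lambda_*$, two solutions in $\D([0,\infty),\ell_p)$ satisfy $\tau_R\to\infty$ a.s. Proposition \ref{Gronwall} gives pathwise uniqueness. When $\lambda_*=1$ we have $\tau_{2a}=\infty$, which gives the estimate in iv).

By Lemma \ref{Tight}, Proposition \ref{Closure} and pathwise uniqueness, any two subsequences of $(M^n(m^n,\cdot))$ have a joint subsequence converging in law to a limit carried by the diagonal. In a Polish space this implies convergence in probability \cite[Lemma 1.1]{GK}. The limit is adapted to the augmented filtration of $\cP$, and it is a solution by Proposition \ref{Closure}. This proves i) and ii).

Let $m^{(l)}\to m$ in $\ell_p$, and fix a metric for convergence in probability. By ii), we can choose $n_1<n_2<\ldots$ such that $\pi_{n_l}m^{(l)}$ is within $1/l$ of $m^{(l)}$ and $M^{n_l}(\pi_{n_l}m^{(l)},\cdot)$ is within $1/l$ of $M(m^{(l)},\cdot)$. Applying ii) once more shows that $M(m^{(l)},\cdot)\to M(m,\cdot)$ in probability. Solutions jump only at atoms of $\cP$, so they have no fixed discontinuity. The Feller property follows.

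Let $P^n_t$ and $P_t$ be the transition operators, and let $\Phi$ be bounded and continuous on $\ell_p$. By ii), $P^n_t\Phi(u^n)\to P_t\Phi(u)$ whenever $u^n\to u$. For $Y$ bounded and $\mathcal H_s$-measurable, we can therefore pass to the limit in
\[
\E[Y\Phi(M^n(s+t))]=\E[Y\,P_t^n\Phi(M^n(s))].
\]
This is the Markov property. With the Feller property and right continuity, it implies the strong Markov property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropNec}]
Theorem \ref{ThUn} applies on $\ell_1$, with $\lambda=1$. In the finite processes the initial particles evolve independently, and identically up to scaling. This passes to the limit. So $\|M(m,1)\|_p$ has the law of $\sum_im_i^pY_i$, where the $Y_i$ are independent copies of $Y=\|X(1)\|_p$ and $X$ is the solution started at $(1,0,\ldots)$.

Let $\phi(x)=x^p\wedge(Rx)$ and $\Phi(u)=\sum_k\phi(u_k)$. Since $K\equiv0$, \eqref{SDE} extends from $\Phi\circ\pi_n$ to $\Phi$ by \eqref{fragvar}. As $\phi(\theta_1x)\ge\theta_1\phi(x)$, we have $\mathcal L\Phi(u)\ge-B_1\Phi(u)+\int\sum_{k\ge2}\phi(\theta_ku_1)\beta(d\theta)$. Hence
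\[
e^{B_1}\,\E Y\ge\E\int_0^1\!\!\int_\Theta\sum_{k\ge2}\phi(\theta_kX_1(s))\,\beta(d\theta)ds .
\]
Letting $R\to\infty$ gives $\E Y=\infty$. We can thus choose $s_l\in(0,2^{-l}]$ with $\E[1\wedge s_lY]\ge2^ls_l$. Let $m$ consist of $\lceil2^{-l}/s_l\rceil$ masses $s_l^{1/p}$ for each $l\ge1$. Then $m\in\ell_p$ and $\sum_i\E[1\wedge m_i^pY_i]=\infty$, so $\sum_im_i^pY_i=\infty$ a.s.
\end{proof}

\section{Non-uniqueness}\label{SecNon}

This section proves Theorem \ref{ThNon}. The initial masses are arranged in levels, level $n$ having mass $b^{-n}$. A particle of level $n$ which has been slightly fattened by level $n+1$ is typically absorbed by level $n-1$, which it fattens in turn. A particle which has stayed thin is typically absorbed first by level $n-2$, so that level $n-1$ stays thin. Both patterns propagate, and both resist the noise created by the positivity of $K$.

\subsection{The kernel and the finite systems}
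Fix $\mu\in(\lambda,p)$, $\gamma=10^{-3}$ and $\Lambda=20/\gamma$. For a large integer $r$, set
\[
b=r^{1/\mu},\quad\eta=r/b,\quad\rho=rb^{-\lambda},\quad x_n=b^{-n},\quad N_n=r^n,\quad t_n=\rho^{\frac12-n}.
\]
Then $\eta\to0$ and $\rho\to\infty$ as $r\to\infty$, and
\[
N_nx_n=\eta^n,\qquad N_nx_n^\lambda=\rho^n,\qquad rx_{n+1}=\eta x_n .
\]
Below, $o(1)$ denotes a deterministic quantity tending to $0$ as $r\to\infty$, \emph{uniformly in the level $n$, the time and the cut-off $L$}, and $o(z)=o(1)z$. In the end $r$ is fixed, large enough.

Let $\chi_1,\chi_2$ be smooth functions with values in $[0,1]$ such that
\[
\mathbf 1_{[\frac12,2]}\le\chi_1\le\mathbf 1_{[\frac13,3]},\qquad\mathbf 1_{[\frac12,1+\gamma\eta]}\le\chi_2\le\mathbf 1_{[\frac13,1+2\gamma\eta]}.
\]
Put $K(0,0)=0$ and, for $0\le x\le y$ with $y>0$,
\begin{equation}\label{Kdef}
K(x,y)=K(y,x)=(x+y)^\lambda\Big[\rho^{-2}+\chi_1\Big(\frac{bx}y\Big)+\Lambda\rho\,\chi_2\Big(\frac{b^2x}y\Big)\Big].
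\end{equation}
The bracket is constant for $x/y$ near $0$ and near $1$. So $K$ is smooth, homogeneous and comparable to $(x+y)^\lambda$. Also $|\partial_xK|\le C(x+y)^{\lambda-1}\le Cx^{\lambda-1}$, which gives \eqref{Cep1} if $\lambda>0$. We regard the three terms of \eqref{Kdef} as the rates of mergers of \emph{types} $0$, $1$ and $2$.

Let $m$ consist, for each $n\ge1$, of $N_n$ masses $x_n$, called the \emph{grains of level $n$}. Then $m\in\ell_p$, since $r<b^p$. For $L\ge3$, let $m^{L,-}$ consist of the grains of levels $1,\ldots,L$. Let $m^{L,+}$ be the same state with $r$ grains of level $L+1$ glued to each grain of level $L$. Both converge to $m$ in $\ell_p$ as $L\to\infty$. We run the finite pure coalescent from either state and keep track of the grains in each cluster. The grains of level at least $n$ have total mass at most $2\eta^n$.

A grain of level $n\le L$ is \emph{free} as long as its cluster has mass less than $2x_n$. That cluster then contains no other grain of level at most $n$. A free grain is \emph{thin} if this mass is at most $(1+\gamma\eta)x_n$, and \emph{fat} if it is at least $(1+5\gamma\eta)x_n$.

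A merger of the cluster of a free grain of level $n$ with a cluster of mass at least $x_n$ is called an \emph{exit} of the grain. An exit ends its freedom. A grain which loses its freedom in any other way is \emph{overloaded}. Let $\varphi_n(t)$ be the proportion of free grains in level $n$, a non-increasing function of $t$. Since clusters only grow, we have:
\begin{itemize}
\item[$(*)$] for each grain $\zeta$ of level greater than $n$, there is at most one grain of level $n$ which is, at some time, the only grain of level $n$ in the cluster of $\zeta$.
\end{itemize}

\subsection{A priori estimates}
Let $I_n=[x_n/3,6x_n]$. For $n\le0$, no cluster has its mass in $I_n$.

\begin{lemma}\label{Rates}
Let $1\le n\le L$.
\begin{enumerate}[i)]
\item At any time, at most $6N_n$ clusters have their mass in $I_n$. At most $6\eta N_n$ of them contain no grain of level $n$.
\item At most $2\eta N_n$ grains of level $n$ are ever overloaded.
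\item In an exit of type $k\in\{1,2\}$ of a grain of level $n$, the partner has its mass in $I_{n-k}$. Each possible partner contributes a rate at most $7x_{n-1}^\lambda$ for $k=1$, and at most $7\Lambda\rho\,x_{n-2}^\lambda$ for $k=2$.
\item A free grain of level $n$ makes exits of types $0$, $1$, $2$ at rates at most $12\rho^{n-2}$, $42\rho^{n-1}$, $42\Lambda\rho^{n-1}$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
A cluster with mass in $I_n$ contains only grains of level at least $n$, so i) follows by counting mass. When a grain of level $n$ is overloaded, its cluster contains no other grain of level at most $n$, and contains a mass at least $x_n$ from higher levels. By $(*)$, this happens at most $2\eta^{n+1}/x_n$ times. Point iii) is read from the supports of $\chi_1$ and $\chi_2$. Together with i), it gives iv) for types $1$ and $2$.

The clusters with mass $y\in[x_k,x_{k-1})$ satisfy $\sum y^\lambda\le2\eta^kx_k^{\lambda-1}=2\rho^k$. So the rate of exits of type $0$ is at most $\rho^{-2}\sum_{y\ge x_n}(3y)^\lambda\le3\rho^{-2}\sum_{k=1}^n2\rho^k\le12\rho^{n-2}$.
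\end{proof}

We now define an event on which the rest of the argument is deterministic.

For each level $n\le L$, consider the six processes which count the grains of that level having made:
\begin{itemize}
\item an exit of any kind;
\item an exit of type $0$;
\item an exit while fat;
\item an exit while thin;
\item an exit while not thin;
\item an exit of type $1$ whose partner is not the cluster of a free grain of level $n-1$.
\end{itemize}
Each is bounded by $N_n$, has jumps of size at most $2$, and has a continuous compensator. By Doob's inequality, each stays within $N_n^{3/4}=o(N_n)$ of its compensator at all times, except with probability at most $2N_n^{-1/2}$.

For $n<L$ and a grain $\zeta$ of level $n$, let $Z_\zeta$ count the mergers of type $1$ between the cluster of $\zeta$, while $\zeta$ is free, and the cluster of a free grain of level $n+1$. Each such pair merges in this way at a rate in $[x_n^\lambda,3x_n^\lambda]$. Put
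\[
U_n=\rho^n\int_0^{t_n}\varphi_{n+1}(s)\,ds .
\]
The compensator $A_\zeta$ of $Z_\zeta$ therefore satisfies
\begin{equation}\label{comp}
A_\zeta(t_n)\le3rU_n,\qquad\text{and}\quad A_\zeta(t_n)\ge rU_n\ \text{ if $\zeta$ is free at time }t_n .
\end{equation}
Within one level, the $Z_\zeta$ have continuous compensators and no common jump. Continue them after $t_n$ by independent Poisson processes. Meyer's time-change theorem \cite{Meyer} then gives $Z_\zeta=\Pi_\zeta\circ A_\zeta$, where the $\Pi_\zeta$ are independent Poisson processes of rate one. Call $\zeta$ \emph{typical} if
\[
\Pi_\zeta(10\gamma r)\ge5\gamma r\qquad\text{and}\qquad\Pi_\zeta(3\gamma r/10)\le\gamma r/2 .
\]
This has probability $1-o(1)$. By Chebyshev's inequality, all but $o(N_n)$ grains of level $n$ are typical, except with probability at most $N_n^{-1/2}$.

Let $\mathcal G$ be the event that all these bounds hold at all levels. Then, uniformly in $L$,
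\[
P(\mathcal G)\ge1-13\sum_{n\ge1}r^{-n/2}=1-o(1).
\]

\begin{lemma}\label{Facts}
On $\mathcal G$, for $1\le n\le L$:
\begin{enumerate}[i)]
\item $\varphi_n(t_n)\ge1-o(1)$.
\item At most $o(N_n)$ grains of level $n$ make an exit of type $0$ by time $t_{n-1}$.
\item At times $t\le t_n$, all but $o(N_n)$ of the clusters with mass in $I_n$ are clusters of free grains of level $n$.
\item If $n<L$, then at times $t\le t_{n+1}$ at most $o(N_n)$ clusters have their mass in $[(1+\gamma\eta)x_n,6x_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points i) and ii) follow from Lemma \ref{Rates}, since $\rho^{n-1}t_n=\rho^{n-2}t_{n-1}=\rho^{-1/2}$. Point iii) follows from i) and Lemma \ref{Rates} i).

In iv), at most $o(N_n)$ of the clusters contain a non-free grain of level $n$. Each of the others contains at most one grain of level $n$, and hence a mass at least $\gamma\eta x_n$ from higher levels. This mass is made of non-free grains of level $n+1$ and of grains of level at least $n+2$. By i) at level $n+1$, all such grains together weigh $o(\eta^{n+1})$. Finally, $o(\eta^{n+1})/(\gamma\eta x_n)=o(N_n)$.
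\end{proof}

\subsection{Propagation through the levels}

\begin{lemma}\label{Fat}
Start from $m^{L,+}$. Let $3\le n\le L$, and assume that $n=L$ or $U_n\ge10\gamma$. Then, on $\mathcal G$,
\begin{equation}\label{fatbound}
\varphi_n(t)\ge1-43\rho^{n-1}t-o(1)\quad(t\le t_{n-1}),\qquad\text{and}\qquad U_{n-1}\ge10\gamma .
\end{equation}
\end{lemma}

\begin{proof}
At time $t_n$, all but $o(N_n)$ grains of level $n$ are free and fat. For $n=L$, this follows from Lemma \ref{Facts} i), as all of them are fat initially. For $n<L$ we also use \eqref{comp}: a typical grain which is free at $t_n$ has $Z_\zeta(t_n)\ge5\gamma r$, so it has gained a mass at least $5\gamma rx_{n+1}=5\gamma\eta x_n$.

In an exit of type $2$ of a fat grain, the partner has mass at least
\[
\frac{1+5\gamma\eta}{1+2\gamma\eta}\,x_{n-2}\ge(1+\gamma\eta)x_{n-2}.
\]
By Lemma \ref{Facts} iv) at level $n-2$, up to time $t_{n-1}$ such exits have rate at most $7\Lambda\rho\,x_{n-2}^\lambda\,o(N_{n-2})=o(\rho^{n-1})$ per grain. The total exit rate of a fat grain is then at most $43\rho^{n-1}$. A fat grain stays fat while it is free, and only $o(N_n)$ grains are overloaded. This gives the bound on $\varphi_n$. Integrating it over $[0,\rho^{1-n}/43]$, we get $U_{n-1}\ge\frac1{86}-o(1)\ge10\gamma$.
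\end{proof}

\begin{lemma}\label{Thin}
Start from $m^{L,-}$. Let $3\le n\le L$, and assume that $n=L$ or $U_n\le\gamma/10$. Then, on $\mathcal G$, we have $U_{n-1}\le\gamma/10$.
\end{lemma}

\begin{proof}
\emph{Step 1: at most $o(N_n)$ grains of level $n$ are ever free and not thin.} For $n=L$ there are none. Let $n<L$. Call a grain of level $n+1$ \emph{regular} if, by time $t_n$, it makes an exit which is of type $2$ or is counted by $Z_\zeta$ for some $\zeta$ of level $n$. Any other grain of level $n+1$ belongs to one of the following four classes, each of size $o(N_{n+1})$.
\begin{itemize}
\item It is free at time $t_n$. By monotonicity, $\varphi_{n+1}(t_n)\le\rho^{-1/2}U_n$.
\item It is overloaded. Use Lemma \ref{Rates} ii).
\item It makes an exit of type $0$ by time $t_n$. Use Lemma \ref{Facts} ii).
\item By time $t_n$, it makes an exit of type $1$ whose partner is not the cluster of a free grain of level $n$. By Lemmas \ref{Rates} iii) and \ref{Facts} iii), the corresponding compensator is at most
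\[
7x_n^\lambda\,o(N_n)\,N_{n+1}\int_0^{t_n}\varphi_{n+1}(s)ds=o(N_{n+1})\,U_n .
\]
\end{itemize}
So these grains, together with all grains of level at least $n+2$, weigh $o(\eta^{n+1})$. By $(*)$, at most $o(N_n)$ grains of level $n$ ever carry more than $\gamma\eta x_n/2$ of this mass while free.

A grain of level $n+1$ which has made an exit of type $2$ lies in a cluster of mass at least $x_{n-1}/3>2x_n$. Hence the cluster of a free grain $\zeta$ of level $n$ contains, at any time, at most $Z_\zeta(t_n)$ regular grains. If $\zeta$ is typical, \eqref{comp} shows that they weigh at most $\gamma rx_{n+1}/2=\gamma\eta x_n/2$. This completes Step 1.

\emph{Step 2.} Write $\varphi_n=\varphi_n^{(1)}+\varphi_n^{(2)}$, where $\varphi^{(1)}_n$ is the proportion of free thin grains. By Lemma \ref{Facts} i), $\varphi_{n-1}$ and $\varphi_{n-2}$ are at least $1-o(1)$ up to time $t_{n-1}$.

Between a thin grain of level $n$ and a free grain of level $n-2$, the factor $\chi_2$ equals $1$. So a thin grain exits at rate at least $(1-o(1))\Lambda\rho^{n-1}$. Between free grains of levels $n$ and $n-1$, the factor $\chi_1$ equals $1$. So any free grain of level $n$ exits at rate at least $(1-o(1))\rho^{n-1}$.

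There are at most $N_n$ exits of thin grains, and at most $o(N_n)$ other exits by Step 1. Comparing these counts with their compensators, we obtain
\[
\Lambda\rho^{n-1}\int_0^{t_{n-1}}\varphi^{(1)}_n(s)ds\le1+o(1),\qquad\rho^{n-1}\int_0^{t_{n-1}}\varphi^{(2)}_n(s)ds\le o(1).
\]
Thus $U_{n-1}\le1/\Lambda+o(1)\le\gamma/10$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThNon}]
In Lemmas \ref{Fat} and \ref{Thin}, the conclusion on $U_{n-1}$ is exactly the hypothesis at the next level, so errors do not accumulate. We apply them for $n=L,L-1,\ldots,3$. Let $t_*=\rho^{-2}/100$. On $\mathcal G$, starting from $m^{L,+}$, \eqref{fatbound} gives $\varphi_3(t_*)\ge1/2$. Starting from $m^{L,-}$, monotonicity gives $\varphi_3(t_*)\le100\,U_2\le1/100$.

We express this in terms of the masses only. Take a continuous $\psi$ with $\mathbf 1_{[x_3,2x_3]}\le\psi\le\mathbf 1_{I_3}$. The function $\Phi(u)=N_3^{-1}\sum_k\psi(u_k)$ is continuous on $\ell_1$. A grain of level $3$ which has made an exit of type $1$ or $2$ lies in a cluster of mass greater than $6x_3$. By Lemma \ref{Rates} i), ii) and Lemma \ref{Facts} ii), the value of $\Phi$ at time $t_*$ lies between $\varphi_3(t_*)$ and $\varphi_3(t_*)+o(1)$ on $\mathcal G$. We now fix $r$ large. For all $L\ge3$,
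\begin{equation}\label{gap}
P\Big[\Phi\big(M^L(m^{L,+},t_*)\big)\ge\tfrac12\Big]\ge\tfrac34,\qquad P\Big[\Phi\big(M^L(m^{L,-},t_*)\big)\le\tfrac14\Big]\ge\tfrac34 .
\end{equation}
By Theorem \ref{ThEx}, both sequences have limit points which are solutions started at $m$. Solutions have no fixed discontinuity and the events in \eqref{gap} are closed, so the inequalities pass to the limits. The two limit laws therefore differ. Alternating the two sequences of initial states completes the proof of i).

For ii), let $a=\|m\|_1\ge\eta$, let $\beta$ be the Dirac mass at $m/a\in\Theta$, and let $F(x)=(x-a/2)^+$. Then $C_\beta^p<\infty$. By Lemma \ref{Facts} i) with $n=1$, on $\mathcal G$ every cluster has mass $o(\eta)<a/2$ up to time $t_*$. Adding this fragmentation to the finite systems thus changes nothing on $\mathcal G$ up to time $t_*$, and \eqref{gap} remains true. We again obtain two solutions started at $m$ with different laws.

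Now start from $(a,0,\ldots)$. Wait for the first atom of $\cP$ with a mark $(1,\theta,z)$ such that $z\le F(a)$. At that time the state jumps to $m$. Continue with an independent copy of either solution, together with its Poisson measure. This gives two solutions started at $(a,0,\ldots)$ with different laws.
\end{proof}

\appendix
\section{Estimates concerning $c_{ij}$ and $f_{i\theta}$}\label{App}

Inequalities of the form \eqref{A1} and \eqref{A2} go back to \cite{Fournier,FL,Cepeda}. We include the short proofs.

\begin{lemma}
Let $W$ be continuous and non-decreasing on $[0,\infty)$. Let $(y_\iota)$ and $(\tilde y_\iota)$ be summable non-negative families with the same countable index set, and let $u,\tilde u$ be their decreasing rearrangements. Then
\begin{equation}\label{A1}
\sum_k|W(u_k)-W(\tilde u_k)|\le\sum_\iota|W(y_\iota)-W(\tilde y_\iota)|.
\end{equation}
The maps $c_{ij}$ and $f_{i\theta}$ are $1$-Lipschitz for $\delta_1$. For all $u\in\ell_1$, $i<j$, $\theta\in\Theta$ and $n\ge1$,
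\begin{gather}
\delta_1(c_{ij}u,u)\le2u_j,\qquad\delta_1(f_{i\theta}u,u)\le2(1-\theta_1)u_i,\label{A2}\\
\delta_1(\pi_nc_{ij}u,c_{ij}\pi_nu)=S_n(c_{ij}u)-S_n(u)=T_n(u)-T_n(c_{ij}u).\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
The left side of \eqref{A1} equals $\int_0^\infty|\#\{\iota:y_\iota>s\}-\#\{\iota:\tilde y_\iota>s\}|\,dW(s)$. The right side equals $\int_0^\infty\sum_\iota|\mathbf 1_{\{y_\iota>s\}}-\mathbf 1_{\{\tilde y_\iota>s\}}|\,dW(s)$, which proves \eqref{A1}. The Lipschitz bounds and \eqref{A2} follow by taking $W(x)=x$ and comparing the states before reordering, with new indices for the fragments $\theta_ku_i$, $k\ge2$.

Reordering is monotone, so $c_{ij}\pi_nu\le c_{ij}u$ coordinatewise. The left side has at most $n$ non-zero terms, so in fact $c_{ij}\pi_nu\le\pi_nc_{ij}u$. The distance between these two states is then the difference of their total masses, which gives \eqref{A3}.
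\end{proof}

\begin{lemma}\label{LemA}
The set $\mathcal A$ is an algebra of bounded functions on $E_a$. It contains the constants, $S_\infty$, and $u\mapsto u_k\vee\eps$ for $k\ge1$ and $\eps>0$. In particular it separates points. For $\Phi\in\mathcal A$, the map $u\mapsto\nabla\Phi(u,\cdot)$ is bounded and continuous from $(E_a,\delta_1)$ to $L^1(\nu)$.
\end{lemma}

\begin{proof}
The set $E_a$ is bounded, so $\mathcal A$ is an algebra of bounded functions. It clearly contains the constants and $S_\infty$. If $u_i\le\eps/2$, then $c_{ij}$ does not change $u_k\vee\eps$. Otherwise it changes it by at most $2u_j\le4u_iu_j/\eps$.

For fixed $(i,j)$, the function $z\mapsto\nabla\Phi(u,(i,j,z))$ has norm at most $Cu_iu_j$ in $L^1(dz)$. It depends continuously on $u$: this follows from the continuity of $K$ where $u_j>0$, and from the bound where $u_j=0$. The same holds for fixed $(i,\theta)$, with the bound $C(1-\theta_1)u_i$. Along a convergent sequence in $\ell_1$, the tails of $\sum_iu_i$ are uniformly small. We conclude by \eqref{Bertoin} and dominated convergence.
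\end{proof}

We work with $\mathcal A$ rather than with $d$-Lipschitz functions in order to avoid the bound $d(c_{ij}u,u)\le\frac32\,2^{-i}u_j$ used in \cite{Cepeda}. That bound fails for $u=(1,1,1,0,\ldots)$ and $(i,j)=(2,3)$.

\begin{thebibliography}{99}
\bibitem{AldousT} D.~J. Aldous, Stopping times and tightness, \emph{Ann. Probab.} 6 (1978), 335--340.
\bibitem{Aldous} D.~J. Aldous, Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists, \emph{Bernoulli} 5 (1999), 3--48.
\bibitem{Berestycki} J. Berestycki, Exchangeable fragmentation-coalescence processes and their equilibrium measures, \emph{Electron. J. Probab.} 9 (2004), 770--824.
\bibitem{Bertoin1} J. Bertoin, Homogeneous fragmentation processes, \emph{Probab. Theory Related Fields} 121 (2001), 301--318.
\bibitem{Bertoin2} J. Bertoin, Self-similar fragmentations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 319--340.
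\bibitem{BNV} M. Bonacini, B. Niethammer and J.~J.~L. Vel\'azquez, Solutions with peaks for a coagulation-fragmentation equation, Parts I and II, arXiv:1906.08965 and arXiv:1906.08966.
\bibitem{Cepeda} E. Cepeda, Stochastic coalescence multi-fragmentation processes, \emph{Stochastic Process. Appl.} 126 (2016); arXiv:1508.01499.
\bibitem{Eberle} A. Eberle, Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} 166 (2016), 851--886.
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{EP} S.~N. Evans and J. Pitman, Construction of Markovian coalescents, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 339--383.
\bibitem{Fournier} N. Fournier, On some stochastic coalescents, \emph{Probab. Theory Related Fields} 136 (2006), 509--523.
\bibitem{FL} N. Fournier and E. L\"ocherbach, Stochastic coalescence with homogeneous-like interaction rates, \emph{Stochastic Process. Appl.} 119 (2009), 45--73.
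\bibitem{GK} I. Gy\"ongy and N. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related Fields} 105 (1996), 143--158.
\bibitem{Kingman} J.~F.~C. Kingman, The coalescent, \emph{Stochastic Process. Appl.} 13 (1982), 235--248.
\bibitem{Meyer} P.-A. Meyer, D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight, \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, Springer, 1971, 191--195.
\bibitem{Norris} J.~R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, \emph{Ann. Appl. Probab.} 9 (1999), 78--109.
\end{thebibliography}

\end{document}
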